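\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\att}{\tau_{\mathrm{ATT}}}
\newcommand{\est}{\hat\tau}
\newcommand{\Vp}{V_{\mathrm{pair}}}

\title{\textbf{On the distribution of\\matching without replacement}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
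\maketitle

\begin{abstract}
\noindent In a fixed population, the sampling distribution of the estimator from optimal matching without replacement has been known only when there are at most three covariates and all propensity scores are below one-half. This paper removes both restrictions. With squared Euclidean distances on any number of continuous covariates, the estimator is root-$n$ asymptotically normal about its mean, for all but countably many values of the fraction treated. Where controls run out, the variance is determined by a harmonic extension of the outcome regression, and the matched-pair standard error can be too small by an arbitrary factor. The proof rests on an exact finite-sample description of the matched controls, which holds for general distances.
\end{abstract}

\section{Introduction}

Optimal matching pairs every treated unit with its own control so that the total distance within pairs is as small as possible (Rosenbaum, 1989). Because the treated units compete for controls, one additional unit can displace a second, which displaces a third, and so on. S\"avje (2022) identified these chains as the main obstacle to a sampling theory. For matching on the propensity score, he showed that the estimator is generally inconsistent when the score exceeds one-half somewhere, and he sketched an extension to other distances. His analysis gives the limit of the expectation of the estimator, but not its distribution.

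The available distributional results assume that controls are plentiful everywhere. Abadie and Imbens (2012) and Abadie and Spiess (2022) require the average distance within pairs to be of smaller order than $n^{-1/2}$, which with several covariates calls for a vanishing fraction of treated units. In a fixed population with propensity scores bounded below one-half, Guo and Rothenh\"ausler (2023) justify paired inference with one covariate. Jin (2026) proves asymptotic normality with up to three covariates and squared distances, and shows that the bias need not be negligible with four or more. These arguments show that the imbalance left by the matching can be ignored. To my knowledge, there is no limit theorem for optimal matching on continuous covariates when it cannot.

This paper provides one. Theorem~\ref{thm:clt} shows that the estimator is root-$n$ asymptotically normal about its mean with any number of covariates, whether or not the propensity score exceeds one-half. When it does, there is a region in which the controls are used up. The fluctuations of the imbalance then contribute to the variance at first order, through the solution of a Dirichlet problem on that region. The shape of the region is not assumed to be smooth. The theorem needs a nondegeneracy condition, which is shown to hold for all but countably many values of the fraction treated.

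The main tool is Theorem~\ref{thm:exact}. Replace the treated sample by a continuous fluid, give each control an independent exponential capacity, and allocate the fluid optimally. The set of controls that are filled has exactly the same distribution as the set of matched controls. A small change in the fluid problem spreads like current in an electrical network, and the network can be analyzed without following any individual chain.

Several ideas are borrowed. Xu (2026) discovered that when there is exactly one more control than treated units, the probabilities with which a further treated unit would receive each control are Dirichlet distributed. He used this to compute expected matching costs for samples of equal size. Theorem~\ref{thm:exact} extends that law to any surplus of controls, where the question becomes which controls are selected. Its proof uses the spanning tree carried by an extreme dual solution (see Caracciolo, Sicuro and Sportiello, 2026), and a matrix-tree change of variables that Mordant (2026) applied to independent costs. The population problem is an instance of optimal partial transport (Caffarelli and McCann, 2010; Figalli, 2010; De Philippis et al., 2016). Harmonic functions play a similar role in the fluctuation theory of internal diffusion limited aggregation (Jerison, Levine and Sheffield, 2014). Limit theorems for transport costs (del Barrio and Loubes, 2019) and for functionals of transport maps in low dimensions (Kono, 2026) concern problems in which all mass is transported, so no selection takes place.

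\section{Illustration}

Suppose a covariate takes the values $1$, $2$ and $3$. Treated units with each value make up $10\%$ of the population, and controls with the three values make up $5\%$, $10\%$ and $55\%$. With squared distances, half of the treated units at $1$ take controls at $2$. This pushes half of the treated units at $2$ on to controls at $3$.

Now add a treated unit at $1$. It is paired with a control at $1$ or $2$, but those controls were all in use already. The control that enters the matched sample is at $3$, where the chain ends. The effect of the new unit on the estimate therefore depends on the outcomes at $3$, which appear nowhere in its own pair.

In this example, the chain has only one place to end. With several continuous covariates, it can end anywhere on the boundary of the region where controls are used up. Theorem~\ref{thm:clt} shows that only a certain average over the boundary matters, and it identifies that average.

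\section{Preliminaries}

\subsection{Notation and regularity conditions}

We observe $n$ independent copies of $(X,W,Y)$, where $X$ is a covariate in $\X=[0,1]^d$, $W\in\{0,1\}$ is the treatment, and $Y=Y(W)$ is the outcome. The dimension $d\ge1$ is fixed but arbitrary. Let $f$ be the density of $X$, let $\pi(x)=\pr(W=1\mid X=x)$, and let $\bar\pi=\pr(W=1)$. Write $f_1=\pi f$ and $f_0=(1-\pi)f$. The mean and variance of $Y$ given $X=x$ and $W=w$ are $\mu_w(x)$ and $\sigma_w^2(x)$.

The sets of treated and control units are $\Tr$ and $\Co$, with sizes $N_1$ and $N_0$. The optimal matching $m^*$ minimizes $\sum_{i\in\Tr}c(X_i,X_{m(i)})$ over injections $m:\Tr\to\Co$. Except in Theorem~\ref{thm:exact} and its proof, the cost is
\[
c(x,z)=|x-z|^2/2.
\]
The optimal matching is almost surely unique. Let $M_j$ indicate that control $j$ is matched, with the convention that all controls are matched if $N_1>N_0$. The estimator is
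\[
\est=\frac1{N_1}\sum_{i\in\Tr}\bigl(Y_i-Y_{m^*(i)}\bigr),
\]
and it is set to zero unless $1\le N_1\le N_0$.

\begin{condition}\label{c:pop}
The functions $f_0$ and $f_1$ are positive and H\"older continuous on $\X$, $\bar\pi<1/2$, and $\E(Y^2)<\infty$.
\end{condition}

\begin{condition}[Continuity]\label{c:lip}
The function $\mu_0$ is Lipschitz continuous.
\end{condition}

Any positive H\"older exponent will do. Unconfoundedness is needed only to interpret the results in terms of $\att=\E\{Y(1)-Y(0)\mid W=1\}$.

\subsection{Matching in the population}

Competition for controls is conveniently described with prices.

\begin{definition}\label{d:eq}
An equilibrium consists of a Lipschitz function $u\ge0$ on $\X$ and a measure $\gamma$ on $\X\times\X$ with marginal densities $f_1$ and $f_*\le f_0$. It is required that $z$ minimizes $c(x,\cdot)+u$ for $\gamma$-almost all $(x,z)$, and that $f_*=f_0$ almost everywhere on $\Omega=\{u>0\}$.
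\end{definition}

The set $\Omega$ will be called the saturated region. The density $f_*$ describes the matched controls.

\begin{proposition}\label{p:pop}
Given Condition~\ref{c:pop}, there is a unique equilibrium, and $f_*=f_1$ almost everywhere outside $\Omega$. The map $S(z)=z+\nabla u(z)$ is a bi-Lipschitz homeomorphism of $\X$, and $I+\nabla^2u$ is uniformly positive definite. For every $x$, the unique minimizer of $c(x,\cdot)+u$ is $T(x)=S^{-1}(x)$.
\end{proposition}

The form of $f_*$ is known (De Philippis et al., 2016), and the regularity is of the kind obtained for Monge--Amp\`ere obstacle problems by Lee (2001). The supplement proves this and all other results in the paper.

The population counterpart of the estimator is
\[
\tau_*=\frac1{\bar\pi}\Bigl(\int\mu_1f_1-\int\mu_0f_*\Bigr).
\]
Under unconfoundedness, $\tau_*=\att+\bar\pi^{-1}\int_\Omega\mu_0(f_1-f_0)$. Exactly half of the units in $\Omega$ are treated, so this is the form of the bias anticipated by S\"avje (2022). The region is empty if and only if $\pi\le1/2$ everywhere.

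Some borderline cases must be excluded. If a category has propensity score exactly one-half and all other categories have controls to spare, the number of its controls that are matched is the minimum of two counts with the same mean. This is not asymptotically normal. The next condition excludes such ties, as well as thin cracks in $\Omega$ along which the price touches zero. Let $H^1$ be the Sobolev space on the cube, and let
\[
\Hs=\{v\in H^1: v=0\text{ almost everywhere outside }\Omega\}.
\]
Let $\Hs^0$ be the closure in $H^1$ of the functions in $C^1(\X)$ with compact support in $\Omega$. The set $\Omega$ is open relative to $\X$, so these functions need not vanish on the faces of the cube.

\begin{condition}[Nondegeneracy]\label{c:nd}
$\pr\{\pi(X)=1/2\}=0$ and $\Hs=\Hs^0$.
\end{condition}

\begin{proposition}\label{p:gen}
Given Condition~\ref{c:pop}, Condition~\ref{c:nd} holds if $\pi<1/2$ almost everywhere. Moreover, if the two conditional distributions of $X$ given $W$ are held fixed, it holds for all but countably many $\bar\pi\in(0,1/2)$.
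\end{proposition}

\section{The distribution of the matched controls}\label{s:exact}

In this section, the covariate space and the cost are arbitrary. Fix controls with covariates $z_1,\dots,z_N$. Let $\nu$ be a finite measure with total mass $|\nu|>0$, under which each $c(\cdot,z_j)$ is integrable. Assume that there are no ties, in the sense that
\begin{equation}\label{e:ties}
\nu\{x:c(x,z_j)-c(x,z_k)=t\}=0\qquad\text{for all }j\ne k\text{ and }t\in\R.
\end{equation}
This holds for Euclidean and Mahalanobis distances, squared or not, when the $z_j$ are distinct and $\nu$ has a density in two or more dimensions. For squared distances, it also holds in one dimension.

\begin{definition}
Given capacities $e_1,\dots,e_N>0$, the fluid matching allocates the mass of $\nu$ among the controls at the least total cost, giving at most $e_j$ to control $j$. The mass that $j$ receives is its load $L_j$, and $j$ is full if $L_j=e_j$. If $\sum_je_j\le|\nu|$, set $L_j=e_j$ for all $j$.
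\end{definition}

For a treated sample with $N_1<N$, let $A_j$ be the set of $x$ such that a further treated unit with covariate $x$ would be paired with $j$ after the matching is optimized again.

\begin{theorem}\label{thm:exact}
Let the treated covariates form a Poisson process with mean measure $\nu$, and assume \eqref{e:ties}. The set of controls used by the optimal matching has the same distribution as the set of full controls in the fluid matching with independent standard exponential capacities $\xi_1,\dots,\xi_N$. The two problems can be coupled so that the sets coincide and, whenever $N_1<N$, $L_j=\nu(A_j)$ for all $j$.
\end{theorem}

Conditioning on the number of full controls gives the law for a treated sample of fixed size.

As a check, take two controls, and suppose that a mass $a$ of $\nu$ prefers the first. Only the first is matched when there is a single treated unit and it prefers that control, which has probability $ae^{-|\nu|}$. Only the first is full when $\xi_1\le a$ and $\xi_2>|\nu|-\xi_1$, which has probability $\int_0^ae^{-s}e^{-(|\nu|-s)}ds=ae^{-|\nu|}$.

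The advantage of the fluid matching is that it is differentiable. If the capacity of a full control is reduced slightly, the displaced fluid spreads like a random walk among neighboring controls until it finds room. Derivatives with respect to the capacities are therefore given by discrete harmonic functions. With squared distances, these functions converge as the sample grows.

\section{Asymptotic normality of the matching estimator}

The limit of the discrete harmonic functions is the following.

\begin{definition}\label{d:h}
The harmonic extension $h$ of $\mu_0$ is the minimizer of
\[
\int_\X\nabla v^\top(I+\nabla^2u)^{-1}\nabla v\,f_*\qquad\text{over }v\in\mu_0+\Hs.
\]
\end{definition}

The complement of $\Omega$ has positive measure because $\bar\pi<1/2$, so the minimizer exists and is unique. Truncation shows that it takes values in the range of $\mu_0$. It equals $\mu_0$ outside $\Omega$. Inside, it solves $\dv\{f_0(I+\nabla^2u)^{-1}\nabla h\}=0$, with no flux through the faces of the cube.

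\begin{theorem}\label{thm:clt}
Given Conditions~\ref{c:pop}, \ref{c:lip} and \ref{c:nd}, for every $d\ge1$,
\[
\sqrt n\,\{\est-\E(\est)\}\to\mathcal N(0,V)\quad\text{in distribution},
\]
$n\var(\est)\to V$ and $\E(\est)\to\tau_*$, where
\[
V=\frac1{\bar\pi^2}\int\bigl\{\sigma_1^2+(\mu_1-h\circ T-\tau_*)^2\bigr\}f_1
+\frac1{\bar\pi^2}\int\bigl\{\sigma_0^2+(\mu_0-h)^2\bigr\}f_*.
\]
More precisely, up to an error that vanishes in mean square, $\sqrt n\{\est-\E(\est)\}$ equals
\begin{equation}\label{e:lin}
\frac1{\bar\pi\sqrt n}\Bigl[\sum_{i\in\Tr}\{Y_i-h(T(X_i))-\tau_*\}
-\sum_{j\in\Co}\{\mu_0(X_j)-h(X_j)\}
-\sum_{j\in\Co}M_j\{Y_j-\mu_0(X_j)\}\Bigr].
\end{equation}
\end{theorem}

A treated unit at $x$ is paired with a control near $T(x)$, but its influence on the estimate is measured against $h(T(x))$ rather than $\mu_0(T(x))$. In the illustration, the counterpart of $h$ is the mean control outcome at the value $3$.

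Practitioners usually estimate the variance from the differences within pairs:
\[
\hat V_{\mathrm{pair}}=\frac n{N_1^2}\sum_{i\in\Tr}\bigl(Y_i-Y_{m^*(i)}-\est\bigr)^2.
\]
An alternative is to split the sample at random into $K$ batches of size $\lfloor n/K\rfloor$ and match within each batch. Let $\hat V_{\mathrm{batch}}$ be $\lfloor n/K\rfloor$ times the sample variance of the $K$ estimates.

\begin{corollary}\label{co:var}
Under the conditions of Theorem~\ref{thm:clt}, $\hat V_{\mathrm{pair}}$ converges in probability to
\[
\Vp=V-\frac2{\bar\pi^2}\int_\Omega(\mu_1\circ S-h-\tau_*)(\mu_0-h)f_0.
\]
If $K\to\infty$ and $n/K\to\infty$, then $\hat V_{\mathrm{batch}}\to V$ in probability.
\end{corollary}

When the propensity score is below one-half, the paired variance estimator is thus consistent in every dimension. Otherwise, it can be far off. Take $d=1$, let $f_0$ be constant, let $f_1(x)/f_0(x)=1+\varepsilon(x-2/3)$, and let $Y=X$. Then $\Omega=(1/3,1]$ and $h(x)=\min(x,1/3)$. As $\varepsilon\downarrow0$, the map $T$ approaches the identity, so $\Vp\to0$, whereas $V\to32/81$.

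\section{Discussion}

The results separate two consequences of matching without replacement. A large number of covariates slows the decay of the bias, but it does not disturb normality or the usual standard error. A local shortage of controls also leaves normality intact, but it changes the variance in a way that the pairs do not reveal. Correct standard errors do not remove the bias, so the warning of S\"avje (2022) applies with full force.

Theorem~\ref{thm:clt} is centered at the expectation of the estimator. For $d\ge4$, this cannot in general be replaced by $\tau_*$, as the examples of Jin (2026) show. For $d\le3$, Jin's bias bound permits the replacement when the population is smooth and the propensity score is bounded below one-half. I have not determined the rate at which $\E(\est)$ approaches $\tau_*$ when $\Omega$ is nonempty.

The shape of $\X$ enters only through Propositions~\ref{p:pop} and \ref{p:gen}; the remaining proofs use only that it is a convex body. When $\pi<1/2$ almost everywhere, the equilibrium has $u=0$ on any convex body. A linear change of coordinates then gives Theorem~\ref{thm:clt} for every fixed squared Mahalanobis distance. Unsquared distances are covered by Theorem~\ref{thm:exact}, but not by Theorem~\ref{thm:clt}.

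\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Abadie, A. and Imbens, G. W. (2012). A martingale representation for matching estimators. \emph{J. Amer. Statist. Assoc.} 107, 833--843.
\item Abadie, A. and Spiess, J. (2022). Robust post-matching inference. \emph{J. Amer. Statist. Assoc.} 117, 983--995.
\item Caffarelli, L. A. (1990). Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation. \emph{Ann. of Math.} 131, 135--150.
\item Caffarelli, L. A. and McCann, R. J. (2010). Free boundaries in optimal transport and Monge--Amp\`ere obstacle problems. \emph{Ann. of Math.} 171, 673--730.
\item Caracciolo, S., Sicuro, G. and Sportiello, A. (2026). Spanning trees in the assignment problem: two theorems and two conjectures. arXiv:2608.22308.
\item Chaiken, S. (1982). A combinatorial proof of the all minors matrix tree theorem. \emph{SIAM J. Algebraic Discrete Methods} 3, 319--329.
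\item Cordero-Erausquin, D. (1999). Sur le transport de mesures p\'eriodiques. \emph{C. R. Acad. Sci. Paris} 329, 199--202.
\item del Barrio, E. and Loubes, J.-M. (2019). Central limit theorems for empirical transportation cost in general dimension. \emph{Ann. Probab.} 47, 926--951.
\item De Philippis, G., M\'esz\'aros, A. R., Santambrogio, F. and Velichkov, B. (2016). BV estimates in optimal transportation and applications. \emph{Arch. Ration. Mech. Anal.} 219, 829--860.
\item Figalli, A. (2010). The optimal partial transport problem. \emph{Arch. Ration. Mech. Anal.} 195, 533--560.
\item Figalli, A. (2017). \emph{The Monge--Amp\`ere Equation and Its Applications}. European Mathematical Society.
\item Guo, K. and Rothenh\"ausler, D. (2023). On the statistical role of inexact matching in observational studies. \emph{Biometrika} 110, 631--644.
\item Guti\'errez, C. E. (2016). \emph{The Monge--Amp\`ere Equation}, 2nd ed. Birkh\"auser.
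\item Jerison, D., Levine, L. and Sheffield, S. (2014). Internal DLA and the Gaussian free field. \emph{Duke Math. J.} 163, 267--308.
\item Jin, Y. (2026). When does inexact matching ensure balance and inference without adjustment? arXiv:2610.10873.
\item Kitagawa, J., M\'erigot, Q. and Thibert, B. (2019). Convergence of a Newton algorithm for semi-discrete optimal transport. \emph{J. Eur. Math. Soc.} 21, 2603--2651.
\item Kono, H. (2026). Central limit theorems for optimal transport functionals. arXiv:2610.27857.
\item Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.
\item Lee, K.-A. (2001). The obstacle problem for Monge--Amp\`ere equation. \emph{Comm. Partial Differential Equations} 26, 33--42.
\item Mordant, G. (2026). A central limit theorem for the random assignment problem. arXiv:2608.05123.
\item Rosenbaum, P. R. (1989). Optimal matching for observational studies. \emph{J. Amer. Statist. Assoc.} 84, 1024--1032.
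\item S\"avje, F. (2022). On the inconsistency of matching without replacement. \emph{Biometrika} 109, 551--558.
\item Villani, C. (2009). \emph{Optimal Transport: Old and New}. Springer.
\item Xu, Y. (2026). Random matching between distinct distributions in two dimensions. arXiv:2610.40509.
\end{list}}

\clearpage
\setcounter{section}{0}\setcounter{theorem}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thetheorem}{S\arabic{theorem}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}\LARGE\textbf{Supplement}\end{center}

\section{Miscellaneous definitions and theorems}

The following published results are used. The letter $C$ denotes a constant that may change between appearances.

\begin{theorem}\label{t:ma}
Let $\psi$ be convex on $\R^d$, with $\psi(z)-|z|^2/2$ periodic. Suppose $\nabla\psi$ carries a periodic density $g_0$ to a periodic density $g_1$, both bounded away from zero and infinity.
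\begin{enumerate}[label=(\roman*)]
\item The function $\psi$ is strictly convex, $\nabla\psi$ is locally H\"older continuous, and $\det\nabla^2\psi=g_0/g_1(\nabla\psi)$ in the Alexandrov sense.
\item Let $\Sigma(z,s)=\{y:\psi(y)<\psi(z)+\nabla\psi(z)\cdot(y-z)+s\}$. There is a constant $C$ such that, for all $z$ and $s>0$, we have $z+C^{-1}B\subset\Sigma(z,s)\subset z+CB$ for some centered ellipsoid $B$ of volume $s^{d/2}$. Furthermore, $y\in\Sigma(z,s)$ implies $\Sigma(z,s)\subset\Sigma(y,Cs)$.
\item Suppose a convex function vanishes on the boundary of a convex domain that lies between two balls centered at the origin. Suppose its Monge--Amp\`ere measure has a positive H\"older density. Then it is twice continuously differentiable near the origin. Its Hessian at the origin is bounded in terms of $d$, the two radii, and the lower bound, H\"older exponent and H\"older norm of the density.
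\end{enumerate}
\end{theorem}

Part (i) is due to Cordero-Erausquin (1999), building on Caffarelli's regularity theory. For (ii), see Guti\'errez (2016, Chapter~3). Part (iii) is due to Caffarelli (1990); see also Figalli (2017, Chapter~4).

\begin{theorem}[Kitagawa, M\'erigot and Thibert, 2019]\label{t:kmt}
Let $z_1,\dots,z_N$ be distinct, and let $f_1$ be H\"older continuous on $\X$. For $p\in\R^N$, let the cell of $j$ consist of those $x\in\X$ for which $j$ minimizes $|x-z_j|^2/2+p_j$. Let $\Gamma_{jk}$ be the intersection of the cells of $j$ and $k$. Where all cells have positive $f_1$-mass, the masses are continuously differentiable in $p$. For $k\ne j$, the derivative of the mass of cell $j$ with respect to $p_k$ is the surface integral
\begin{equation}\label{e:kappa}
\kappa_{jk}=\frac1{|z_j-z_k|}\int_{\Gamma_{jk}}f_1.
\end{equation}
\end{theorem}

\begin{theorem}[Last and Penrose, 2018, Theorems 4.1 and 18.7]\label{t:poi}
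A Poisson process $\eta$ with finite mean measure $\Lambda$ satisfies the Mecke formula
\[
\E\sum_{y\in\eta}g(y,\eta-\delta_y)=\int\E\{g(y,\eta)\}\Lambda(dy)
\]
for nonnegative or integrable $g$. For square integrable $G$, it satisfies the Poincar\'e inequality
\[
\var\{G(\eta)\}\le\int\E\bigl[\{G(\eta+\delta_y)-G(\eta)\}^2\bigr]\Lambda(dy).
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:exact}}

Identify each $x$ with its cost vector $b=(c(x,z_j))_{j\le N}$, so that $\nu$ is a measure on $\R^N$. For prices $p\in\R^N$, the cell of $j$ is the set where $j$ minimizes $b_j+p_j$, and $\lambda_j(p)$ is its mass. By \eqref{e:ties}, the concave function $\Phi(p)=\int\min_j(b_j+p_j)\,d\nu$ is continuously differentiable with gradient $\lambda$.

Say that $p$ clears if $p\ge0$ and $\lambda_j(p)\le e_j$ for all $j$, with equality whenever $p_j>0$. Infinite capacities are allowed and have price zero. Let $D_j$ be the load of $j$ when its capacity is made infinite and the others are unchanged. Finally, let $\nu_\varepsilon$ be the convolution of $\nu$ with $\mathcal N(0,\varepsilon^2I)$.

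\begin{lemma}\label{l:fluid}
The fluid matching has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\sum_je_j>|\nu|$, a clearing price exists. The cells of any clearing price give the almost everywhere unique optimal allocation.
\item $L_j=\min(e_j,D_j)$.
\item The loads under $\nu_\varepsilon$ converge to those under $\nu$ as $\varepsilon\to0$.
\item Changing one capacity by $\delta$ changes the load vector by at most $2|\delta|$ in the $\ell^1$ norm.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\Phi(p)\le C+|\nu|\min_jp_j$, the function $\Phi(p)-p\cdot e$ attains its maximum over $p\ge0$. The first-order conditions say exactly that $p$ clears. For a clearing $p$, every feasible allocation costs at least $\Phi(p)-p\cdot e$. Equality requires the allocation to follow the cells of $p$, and that allocation attains equality.

(ii) Suppose $\sum_ke_k>|\nu|$. If $D_j\le e_j$, a price that clears with infinite capacity at $j$ also clears with $e_j$. If $D_j>e_j$, a clearing price has $p_j>0$, for otherwise it would clear with infinite capacity as well. Hence $L_j=e_j$ in that case. If $\sum_ke_k\le|\nu|$, then $D_j\ge|\nu|-\sum_{k\ne j}e_k\ge e_j=L_j$.

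(iii) The bound in (i) confines the clearing prices for $\varepsilon\le1$ to a compact set. Along a convergent subsequence, the cell masses converge by \eqref{e:ties}, so the limit clears for $\nu$.

(iv) Let $e'$ be obtained by raising $e_j$. By (ii), $L_j$ rises by at most $\delta$, and the total load does not fall. It therefore suffices to show that no other load rises. This is immediate if $\sum_ke_k\le|\nu|$. Otherwise, by (iii), we may assume that $\nu$ has a positive density on $\R^N$.

Let $p$ and $p'$ clear for $e$ and $e'$, and let $J=\{k:p'_k>p_k\}$. Some $p'_k$ is zero, so $J$ is a proper subset. If it were nonempty, the union of its cells would be strictly smaller under $p'$, giving the contradiction
\[
\sum_Je'_k=\sum_J\lambda_k(p')<\sum_J\lambda_k(p)\le\sum_Je_k.
\]
Thus $p'\le p$. A control $k\ne j$ with $p_k>0$ was already full, and the cell of a control with $p_k=0$ can only shrink.
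\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
When $N_1<N$, let $P_j$ be the increase in the optimal cost caused by removing control $j$. The optimal matching is almost surely unique by \eqref{e:ties}, so $P_j>0$ exactly when $j$ is matched. A further treated unit with cost vector $b$ receives the control that minimizes $b_j+P_j$. Hence the $A_j$ are the cells of $P$, and $\nu(A_j)=\lambda_j(P)$.

First replace $\nu$ by $\nu_\varepsilon$. For $j\ne k$, consider the face
\[
\Gamma_{jk}(p)=\{b:b_j+p_j=b_k+p_k<b_l+p_l\text{ for }l\ne j,k\}.
\]
Let $\kappa_{jk}(p)$ be the integral of the density over this face with respect to the coordinates other than $b_k$. Then $\partial\lambda_j/\partial p_k=\kappa_{jk}=\kappa_{kj}>0$, and $\partial\lambda_j/\partial p_j=-\sum_{k\ne j}\kappa_{jk}$.

Fix a proper subset $J$ of the controls. Suppose that $J$ is the matched set, and let $b^j$ be the cost vector of the unit matched with $j\in J$. Removing $j$ starts a chain that ends outside $J$. Thus $P_j$ is the length of the shortest path from $j$ to the complement of $J$, when the arc from $j$ to $k$ has length $b^j_k-b^j_j$. Cycles have positive length by uniqueness of the optimum, and shortest paths are almost surely unique. Their first arcs $j\mapsto t(j)$ form a forest rooted outside $J$. The shortest path equations say that $b^j\in\Gamma_{j,t(j)}(P)$.

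Conversely, let $t$ be such a forest, let $p$ be positive on $J$ and zero elsewhere, and suppose $b^j\in\Gamma_{j,t(j)}(p)$ for all $j\in J$. Matching $b^j$ with $j$ is optimal by weak duality. Every path from $j$ out of $J$ has length at least $p_j$, with equality along $t$. Therefore $P=p$.

For a fixed forest, replace the coordinates $b^j_{t(j)}$ by the $p_j$, using $b^j_{t(j)}=b^j_j+p_j-p_{t(j)}$. With parents ordered before children, this is a triangular change of variables with unit Jacobian. The $|J|!$ ways to label the treated units cancel the factorial in the Poisson distribution. For a Borel set $B\subset(0,\infty)^J$, we obtain
\begin{align*}
\pr(J\text{ is the matched set},\ P_J\in B)
&=e^{-|\nu|}\int_B\sum_t\prod_{j\in J}\kappa_{j,t(j)}(p)\,dp_J\\
&=e^{-|\nu|}\int_B\det\Bigl(-\frac{\partial\lambda_J}{\partial p_J}\Bigr)dp_J
=e^{-|\nu|}\operatorname{vol}\{\lambda_J(B)\}.
\end{align*}
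The second equality is the matrix-tree theorem for rooted forests (Chaiken, 1982). The third holds because $p_J\mapsto\lambda_J$ is the gradient of a strictly concave function, and so is injective.

In the fluid matching, a price that vanishes outside $J$ and has $p_J\in B$ clears if and only if $\xi_J=\lambda_J(p)$ and $\xi_k\ge\lambda_k(p)$ for $k\notin J$. The full set is then almost surely $J$. The probability that there is such a price is
\[
\int_{\lambda_J(B)}\exp\Bigl(-\sum_{j\in J}\lambda_j\Bigr)\exp\Bigl(-\sum_{k\notin J}\lambda_k\Bigr)d\lambda_J
=e^{-|\nu|}\operatorname{vol}\{\lambda_J(B)\}.
\]
When $J$ is empty, both probabilities are $e^{-|\nu|}$. Hence the matched set together with $\lambda(P)$, on the event $N_1<N$, has the same law as the full set together with $L$, on the event $\sum_j\xi_j>|\nu|$. On the complementary events, both sets contain all controls.

Now let $\varepsilon\to0$. In the discrete problem, add $\varepsilon$ times an independent normal vector to each cost vector. The matched set, $P$ and the cell masses then converge almost surely, by \eqref{e:ties}. In the fluid problem, $L$ and the $D_j$ converge by Lemma~\ref{l:fluid}. So does the full set $\{j:\xi_j\le D_j\}$, because $\xi_j$ is independent of $D_j$. The identity in law thus holds for $\nu$. The coupling is obtained by drawing $\xi$ from its conditional distribution given the variables whose laws have been identified.
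\end{proof}

\section{Proofs of Propositions~\ref{p:pop} and \ref{p:gen}}

\begin{proof}[Proof of Proposition~\ref{p:pop}]
An equilibrium is produced by the compactness argument in the first two paragraphs of the proof of Lemma~\ref{l:hom}, applied to any discretization of $f_0$. That argument does not use this proposition.

Consider any equilibrium. If $u(x)=0$, the only minimizer of $c(x,\cdot)+u$ is $x$, so $f_*\ge f_1$ outside $\Omega$. The first-order condition gives $x=z+\nabla u(z)$ for $\gamma$-almost all $(x,z)$. Since $\nabla u=0$ almost everywhere outside $\Omega$, also $f_*\le f_1$ there. In particular, $f_*$ is bounded away from zero.

Take a measure with first marginal $f_1$ and second marginal at most $f_0$. Its cost is at least
\[
\int\min_z\{c(x,z)+u(z)\}f_1(x)\,dx-\int uf_0,
\]
with equality exactly when it forms an equilibrium with $u$. So if $(u',\gamma')$ is another equilibrium, then $(u',\gamma)$ is one too, and $\nabla u=\nabla u'$ almost everywhere. Both functions vanish somewhere, because $\int f_*<\int f_0$. Thus $u=u'$. This determines $f_*$, and then $\gamma$.

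Extend $u$ and the densities to $\R^d$ by repeated reflection in the faces of the cube. The extensions are periodic. Folding $\R^d$ back onto the cube preserves $u$ and does not increase distances, so a minimizer of $c(x,\cdot)+u$ over $\X$, for $x\in\X$, is also a minimizer over $\R^d$. Since $f_*$ has full support, every $z\in\X$ is a minimizer for some $x\in\X$. It follows by symmetry that $\psi(z)=|z|^2/2+u(z)$ has a supporting hyperplane at every point of $\R^d$. It is therefore convex, and its gradient carries $f_*$ to $f_1$. Theorem~\ref{t:ma} applies.

Call a section $\Sigma(z,s)$ round if it lies between the balls around $z$ of radii $\sqrt s/C$ and $C\sqrt s$. By Theorem~\ref{t:ma}(ii), a section of diameter $O(\sqrt s)$ is round. If $u(y)=0$, then $\nabla u(y)=0$, and $u\ge0$ shows that $\Sigma(y,s)$ lies in the ball around $y$ of radius $\sqrt{2s}$. All sections at such a point are thus round.

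Next take $z\in\Omega$, and let $s$ be the largest number with $\Sigma(z,s)\subset\Omega$. It is positive by strict convexity, and bounded uniformly in $z$ by periodicity. There is a zero $y$ of $u$ in $\Sigma(z,2s)$, so $\Sigma(z,s)\subset\Sigma(y,2Cs)$. Hence $\Sigma(z,s)$ is round. On this section, $\det\nabla^2\psi=f_0/f_1(\nabla\psi)$, which is H\"older continuous. Subtract the affine function that defines the section, and rescale lengths by $\sqrt s$ and values by $s$. This preserves Hessians and keeps the H\"older norm bounded. Theorem~\ref{t:ma}(iii) gives $\nabla^2\psi(z)\le CI$.

In both cases, $\psi$ exceeds its tangent plane at $z$ by at most $C|\cdot-z|^2$ in some neighborhood of $z$, with $C$ independent of $z$. So $\psi-C|\cdot|^2$ is concave, and $\nabla\psi$ is Lipschitz. The lower bound on the determinant then makes $\nabla^2\psi$ uniformly positive definite. Thus $S=\nabla\psi$ is bi-Lipschitz on $\R^d$, and $T(x)$ is the unique minimizer of $c(x,\cdot)+u$. We have already seen that both $S$ and $T$ map the cube into itself.
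\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gen}]
If $\pi<1/2$ almost everywhere, then $u=0$ is the equilibrium price, and $\Hs=\Hs^0=\{0\}$.

For the second claim, let $g_0$ and $g_1$ be the conditional densities of $X$, extended periodically as above, and let $r=(1-\bar\pi)/\bar\pi$. The price $u_r$ is that of the pair of densities $(g_1,rg_0)$. The sets $\{\pi=1/2\}=\{g_1=rg_0\}$ are disjoint for different $r$, so only countably many have positive measure.

Fix $r'>r$, and choose $\theta>1$ with $\theta^2r<r'$. Choose $\delta>0$ so that a translation by $|a|\le\delta$ changes $g_0$ and $g_1$ by at most a factor $\theta$. Put
\[
\tilde u=u_{r'}(\cdot+a),\qquad\tilde T(x)=T_{r'}(x+a)-a,\qquad O=\{\tilde u>u_r\}.
\]
Adding the two inequalities that express the optimality of $\tilde T(x)$ and $T_r(x)$ gives
\[
(\tilde u-u_r)(\tilde T(x))\le(\tilde u-u_r)(T_r(x)).
\]
So $\tilde T(x)\in O$ implies $T_r(x)\in O$. Since $\tilde u>0$ on $O$, integrating over one period gives
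\[
r'\int_Og_0(\cdot+a)=\int_{\tilde T^{-1}(O)}g_1(\cdot+a)\le\theta\int_{T_r^{-1}(O)}g_1\le\theta r\int_Og_0\le\theta^2r\int_Og_0(\cdot+a).
\]
The open set $O$ must therefore be empty. It follows that $\Omega_r$ contains the $\delta$-neighborhood of $\Omega_{r'}$.

A function in $\Hs_{r'}$ can now be reflected and mollified without its support leaving $\Omega_r$. Hence $\Hs_{r'}\subset\Hs_r^0\subset\Hs_r$. The orthogonal complements of $\Hs_r^0$ in $\Hs_r$ are thus mutually orthogonal for different $r$. As $H^1$ is separable, only countably many are nonzero.
\end{proof}

\section{Proof of Theorem~\ref{thm:clt}}

\subsection{Overview of proof}

The difficult part of the estimator is the sum of $\mu_0$ over the matched controls. We first let the sample size be Poisson and use Theorem~\ref{thm:exact} to express this sum through the fluid matching. Lemma~\ref{l:iso} handles the difference between the match indicators and the loads. Lemma~\ref{l:der} shows that the derivatives with respect to the capacities are given by a discrete harmonic function. Lemmas~\ref{l:hom} and \ref{l:mean} show that this function converges to $h$, and the Poincar\'e inequality then controls the remainder. The last steps return to a fixed sample size and add the outcome noise.

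\subsection{Definitions}

Until the second step of the main proof, and in all the lemmas about random configurations, the sample size is Poisson with mean $n$. The treated and control covariates are then independent Poisson processes with intensities $nf_1$ and $nf_0$. Write $z_j$ for the control covariates. Apply Theorem~\ref{thm:exact} conditionally on them, with $\nu=nf_1$. The pairs $(z_j,\xi_j)$ form a Poisson process with intensity $nf_0(z)e^{-s}\,dz\,ds$, and $M_j$ indicates that $j$ is full.

Suppose some control is not full. Let $T_n(x)=z_j$ for $x$ in the cell of $j$. In the coupling, the vector $P$ from the proof of Theorem~\ref{thm:exact} clears, so $T_n(x)$ is also the control that a further treated unit at $x$ would receive. A control that is not full has price zero, so its cell contains its Voronoi cell $\mathcal V_j$. All cells therefore have positive mass. The graph with weights \eqref{e:kappa} is connected because $\X$ is convex. Define $H$ by
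\[
H_j=\mu_0(z_j)\quad\text{if $j$ is not full},\qquad
\sum_k\kappa_{jk}(H_k-H_j)=0\quad\text{if $j$ is full}.
\]
The maximum principle bounds $|H_j|$ by $\sup|\mu_0|$. Let $w_n(x)=H_j$ on the cell of $j$.

If all controls are full, set $H=0$, $w_n=0$ and $T_n=T$. This event is $\{N_1\ge N_0\}$, and its probability is exponentially small in $n$. All sums below have moments that grow at most polynomially, so the event contributes $o(1)$ to every expectation.

Fix a bounded Borel version of $h$ that equals $\mu_0$ outside $\Omega$, and let $q=\mu_0-h$. For bounded $g$, define
\begin{align*}
R(g)&=\sum_{j\in\Co}g(z_j)(M_j-L_j),&
Z(g)&=\sum_{j\in\Co}g(z_j)(1-M_j)\{1-(\xi_j-L_j)\},\\
Q(g)&=\sum_{i\in\Tr}g(X_i)-n\int gf_1,&
G&=\sum_{j\in\Co}\{\mu_0(z_j)L_j-q(z_j)\xi_j\}.
\end{align*}
Considering full and other controls separately shows that
\begin{equation}\label{e:RZ}
R(g)+Z(g)=\sum_{j\in\Co}g(z_j)(1-\xi_j).
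\end{equation}

\subsection{Main proof}

\emph{Step 1: Poisson sample size.} Let
\[
\Delta=\sum_{j\in\Co}M_j\mu_0(X_j)-\sum_{i\in\Tr}h(T(X_i))-\sum_{j\in\Co}q(X_j).
\]
Equation \eqref{e:RZ} with $g=q$ gives the identity
\[
\Delta=\{R(h)-Q(h\circ T)\}-Z(q)+G-n\int(h\circ T)f_1.
\]
The first two terms have second moments $o(n)$ by Lemmas~\ref{l:iso} and \ref{l:mean}.

For $G$, let $H^{z,s}$ be the value of $H$ at an added control with covariate $z$ and capacity $s$. By Lemma~\ref{l:der}, adding a control with capacity $t$ changes $G$ by $\int_0^t\{h(z)-H^{z,s}\}\,ds$. The Poincar\'e inequality, the Cauchy--Schwarz inequality and the Mecke formula give
\begin{align*}
\var(G)&\le n\int f_0(z)\int_0^\infty te^{-t}\int_0^t\E\bigl[\{h(z)-H^{z,s}\}^2\bigr]\,ds\,dt\,dz\\
&=n\int f_0(z)\int_0^\infty(1+s)e^{-s}\E\bigl[\{h(z)-H^{z,s}\}^2\bigr]\,ds\,dz\\
&=\E\sum_{j\in\Co}(1+\xi_j)\{h(z_j)-H_j\}^2.
\end{align*}
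This is $o(n)$ by Lemma~\ref{l:mean}. Hence $\var(\Delta)=o(n)$.

\emph{Step 2: fixed sample size.} Let $\Delta_k$ be $\Delta$ computed from the first $k$ units of an infinite sample. When a unit is added, the old and new optimal matchings differ along a single alternating path that starts at that unit. Indeed, any other component of their symmetric difference could be switched to improve one of them. At most two controls therefore change status, and $|\Delta_{k+1}-\Delta_k|\le C$.

Fix $\varepsilon>0$. A Poisson variable with mean $n$ is within $\varepsilon\sqrt n$ of $n$ with probability bounded away from zero. By Step~1 and the law of total variance, there are $k_n$ with $|k_n-n|\le\varepsilon\sqrt n$ and $\var(\Delta_{k_n})=o(n)$. The standard deviation of $\Delta_n$ is then at most $o(\sqrt n)+C\varepsilon\sqrt n$. Since $\varepsilon$ is arbitrary,
\begin{equation}\label{e:Delta}
\var(\Delta_n)=o(n).
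\end{equation}

We also need that, for every integrable $g$,
\begin{equation}\label{e:lln}
\frac1n\sum_{j\in\Co}M_jg(X_j)\to\int gf_*\quad\text{in mean}.
\end{equation}
For continuous $g$ and a Poisson sample with $N_1<N_0$, the left side is $R(g)/n+\int(g\circ T_n)f_1$, so the claim follows from Lemmas~\ref{l:iso} and \ref{l:mean}. It passes to fixed $n$ because each added unit changes the sum by a bounded amount. It passes to integrable $g$ by approximation, since $M_j\le1$.

\emph{Step 3: outcomes.} Let $\epsilon_j=Y_j-\mu_0(X_j)$ for the controls, and let
\[
U_i=W_i\{Y_i-h(T(X_i))-\tau_*\}-(1-W_i)q(X_i),\qquad
\Xi_n=\frac1{\sqrt n}\Bigl(\sum_{i=1}^nU_i-\sum_{j\in\Co}M_j\epsilon_j\Bigr).
\]
Expression \eqref{e:lin} is $\Xi_n/\bar\pi$. The function $q$ vanishes outside $\Omega$, and $f_*=f_0$ on $\Omega$, so
\begin{equation}\label{e:center}
\int(h\circ T)f_1+\int qf_0=\int\mu_0f_*.
\end{equation}
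It follows that $\E(U_i)=0$. Also, $\E(U_i^2)+\int\sigma_0^2f_*=\bar\pi^2V$.

Condition on all covariates and treatments, and on the treated outcomes. This fixes the $U_i$ and the $M_j$, while the $\epsilon_j$ remain independent and centered. The conditional variance of $n^{-1/2}\sum_jM_j\epsilon_j$ tends to $\int\sigma_0^2f_*$ by \eqref{e:lln}. The Lindeberg condition holds in probability, because $M_j\le1$ and $\E(Y^2)<\infty$. The conditional characteristic function thus converges in probability to that of a fixed normal law. Together with the central limit theorem for the $U_i$, this gives $\Xi_n\to\mathcal N(0,\bar\pi^2V)$. Since $\E(\Xi_n^2)\to\bar\pi^2V$ as well, $\Xi_n^2$ is uniformly integrable.

Let $\beta_n=\E(\Delta_n)/n$, which tends to zero by \eqref{e:lln} and \eqref{e:center}, and let $\tau_n=\tau_*-\beta_n/\bar\pi$. When $1\le N_1\le N_0$,
\[
N_1(\est-\tau_n)=\sqrt n\,\Xi_n-\{\Delta_n-\E(\Delta_n)\}+\beta_n(N_1/\bar\pi-n).
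\]
The last two terms have second moments $o(n)$, by \eqref{e:Delta} and $\beta_n\to0$. On the event $\bar\pi n/2\le N_1\le N_0$, the ratio $n/N_1$ is bounded, and it converges in probability to $1/\bar\pi$. The complementary event depends only on the treatments and has exponentially small probability, while $\E(\est^2\mid W_1,\dots,W_n)\le Cn$. Therefore $\sqrt n(\est-\tau_n)-\Xi_n/\bar\pi\to0$ in mean square. In particular, $\E(\est)=\tau_n+o(n^{-1/2})$, and all claims of the theorem follow. \qed

\subsection{Proofs of Lemmas~\ref{l:iso} and \ref{l:der}}

\begin{lemma}\label{l:iso}
For bounded $g$, we have $\E\{Z(g)^2\}=\E\sum_jg(z_j)^2(1-M_j)$ and
\[
\E\bigl[\{R(g)-Q(g\circ T)\}^2\bigr]=n\E\int(g\circ T_n-g\circ T)^2f_1+o(1).
\]
\end{lemma}

\begin{proof}
Condition on the control covariates. For a proper subset $J$, let $L^J(\xi_J)$ be the loads when the capacities outside $J$ are infinite. By Lemma~\ref{l:fluid}(i), the full set is $J$ if and only if $L^J_j=\xi_j$ for $j\in J$ and $\xi_k>L^J_k$ for $k\notin J$. In that case, $L=L^J$. The exponential distribution has no memory, so given $(M,L)$, the unused capacities $\xi_k-L_k$ of the controls that are not full are independent standard exponentials.

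Thus $Z(g)$ is centered given $(M,L)$ and has the stated second moment. Taking means in \eqref{e:RZ} gives $\E(M_j)=\E(L_j)$ for each $j$. Taking second moments, and using that $R(g)$ is a function of $(M,L)$, gives
\[
\E\{R(g)^2\}=\E\sum_jg(z_j)^2M_j=\E\sum_jg(z_j)^2L_j.
\]
After averaging over the controls, this is $n\E\int(g\circ T_n)^2f_1+o(1)$.

For the cross term, let $\eta$ be the treated process. Put $a(x,\eta)=g(T_n(x))$ when $N_1<N_0$, and zero otherwise. On the event $N_1<N_0$, Theorem~\ref{thm:exact} shows that $R(g)$ equals
\[
R'=\sum_{x\in\eta}a(x,\eta-\delta_x)-n\int a(x,\eta)f_1(x)\,dx.
\]
Adding a point $x$ increases $Q(g\circ T)$ by $g(T(x))$, so the Mecke formula gives
\[
\E\{R'Q(g\circ T)\}=n\E\int a(x,\eta)g(T(x))f_1(x)\,dx.
\]
Finally, $\E\{Q(g\circ T)^2\}=n\int(g\circ T)^2f_1$. Expanding the square completes the proof.
\end{proof}

\begin{lemma}\label{l:der}
Fix distinct control covariates, and regard $G$ as a function of the capacities $e$. It is Lipschitz, and $\partial G/\partial e_j=h(z_j)-H_j$ almost everywhere. For almost all values of the other capacities, its limit as $e_j\downarrow0$ is its value with $j$ deleted.
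\end{lemma}

\begin{proof}
The Lipschitz property is Lemma~\ref{l:fluid}(iv). If $\sum_ke_k<|\nu|$, then $L=e$ and $H=0$, and the formula is immediate.

Suppose $\sum_ke_k>|\nu|$ and $e_k\ne D_k$ for all $k$, which excludes only a null set. By the proof of Lemma~\ref{l:fluid}(ii), a clearing price is positive on the full set $J$, and the other controls have spare capacity. Let $\mathcal L$ be the Laplacian matrix of the weights $n\kappa_{jk}$. Its principal submatrix on $J$ is invertible because the graph is connected. Theorem~\ref{t:kmt} and the inverse function theorem give clearing prices for all nearby capacities, with the same full set. Their differentials satisfy $dL=-\mathcal L\,dp$, with $dp=0$ outside $J$ and $dL=de$ on $J$.

Since $\mathcal LH=0$ on $J$, we have $H\cdot dL=-(\mathcal LH)\cdot dp=0$. Since $H_j=\mu_0(z_j)$ outside $J$,
\[
\sum_j\mu_0(z_j)\,dL_j=\sum_j\{\mu_0(z_j)-H_j\}\,dL_j=\sum_j\{\mu_0(z_j)-H_j\}\,de_j.
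\]
Subtracting $\sum_jq(z_j)\,de_j$ gives the formula.

The last claim is immediate if $\sum_{k\ne j}e_k<|\nu|$. Suppose the sum exceeds $|\nu|$. Clearing prices are at most $\max c$, because all cells are nonempty and some price is zero. Deleting $j$ while holding the prices fixed changes the other cell masses by at most $e_j$. Every limit point of the prices as $e_j\downarrow0$ therefore clears the problem without $j$, and the loads converge.
\end{proof}

\subsection{Proofs of Lemmas~\ref{l:hom} and \ref{l:mean}}

The next lemma is the key step. It is deterministic, and it requires no rate of convergence.

\begin{lemma}\label{l:hom}
Consider a sequence of configurations $(z_j,e_j)$ with distinct covariates, indexed by $n\to\infty$, and let $\nu=nf_1$. Suppose that $n^{-1}\sum_je_j\delta_{z_j}$ converges weakly to $f_0$, and that
\[
B_n=\frac1n\sum_je_j^{3/2}\{n\operatorname{vol}(\mathcal V_j)\}^{-1/2}
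\]
is bounded. Then the clearing prices satisfy $\max_j|p_j-u(z_j)|\to0$, the maps $T_n$ converge uniformly to $T$, and $w_n\to h\circ T$ in $L^2$.
\end{lemma}

\begin{proof}
\emph{Prices.} The total capacity exceeds $|\nu|$ for large $n$. Let
\[
v_n(x)=\min_j\{c(x,z_j)+p_j\},\qquad u_n(z)=\max_{x\in\X}\{v_n(x)-c(x,z)\}.
\]
Then $u_n\ge v_n\ge0$, and $u_n(z_j)=p_j$ because the cells are nonempty. For $x$ in the cell of $j$, the point $z_j$ minimizes $c(x,\cdot)+u_n$. The $u_n$ have a common Lipschitz constant and each has a zero.

Along a subsequence, $u_n$ converges uniformly, and the image of $f_1$ under $x\mapsto(x,T_n(x))$ converges weakly. The capacity constraints and the identity $\sum_ju_n(z_j)(e_j-L_j)=0$ pass to the limit, as does the minimizing property. The limit is therefore an equilibrium.

By Proposition~\ref{p:pop}, $u_n\to u$ along the whole sequence. If $x_n\to x$, every limit point of minimizers of $c(x_n,\cdot)+u_n$ equals $T(x)$. Hence $|z_j-T(x)|\to0$, uniformly over $j$ and over $x$ in the closed cell of $j$.

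\emph{Compactness.} The unit normal of $\Gamma_{jk}$ pointing from cell $j$ to cell $k$ is $\omega_{jk}=(z_k-z_j)/|z_k-z_j|$. Let $\varsigma_{jk}$ be surface measure on $\Gamma_{jk}$. In the interior of $\X$, the step functions $T_n$ and $w_n$ have distributional derivatives
\[
\rho_n=\dv T_n=\sum_{j<k}|z_k-z_j|\,\varsigma_{jk},\qquad
Dw_n=\sum_{j<k}(H_k-H_j)\,\omega_{jk}\,\varsigma_{jk}.
\]
The divergence theorem and the uniform convergence of $T_n$ give $\int g\,d\rho_n\to\int g\dv T$ for all $g\in C^1(\X)$. So the nonnegative measures $\rho_n$ converge weakly on the closed cube to a measure with bounded density.

The vector $H$ minimizes the discrete energy among vectors that agree with $\mu_0$ at the controls that are not full. By Condition~\ref{c:lip},
\[
\sum_{j<k}\kappa_{jk}(H_k-H_j)^2\le\sum_{j<k}\kappa_{jk}\{\mu_0(z_k)-\mu_0(z_j)\}^2\le C\rho_n(\X)\le C.
\]
As $f_1$ is bounded below, the Cauchy--Schwarz inequality now gives, for continuous $g\ge0$,
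\begin{equation}\label{e:bv}
\int g\,d|Dw_n|\le C\Bigl(\int g^2\,d\rho_n\Bigr)^{1/2}.
\end{equation}
With $g=1$, this shows that the uniformly bounded functions $w_n$ have uniformly bounded variation. Pass to a subsequence along which $w_n\to w$ in every $L^s$ with $s<\infty$, and along which $Dw_n$ converges weakly on the closed cube. The right side of \eqref{e:bv} is asymptotically at most $C\|g\|_{L^2}$. The limit of $Dw_n$ therefore has a square integrable density, and in particular no mass on the boundary. Thus $w\in H^1$, and the limit is $\nabla w\,dx$.

\emph{The equation inside $\Omega$.} Let $\zeta\in C^1(\X)$ have compact support in $\Omega$. For large $n$, all controls in the support have positive prices and are full. Summation by parts gives
\[
\sum_{j<k}\kappa_{jk}(H_k-H_j)\{\zeta(z_k)-\zeta(z_j)\}=0.
\]
For $x\in\Gamma_{jk}$, both $z_j$ and $z_k$ are close to $T(x)$, so
\[
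\frac{\zeta(z_k)-\zeta(z_j)}{|z_k-z_j|}=\nabla\zeta(T(x))\cdot\omega_{jk}+o(1)
\]
uniformly. The total variation of $Dw_n$ is bounded, so $\int f_1\nabla\zeta(T)\cdot dDw_n\to0$. Hence $\int f_1\nabla\zeta(T)\cdot\nabla w=0$. Put $\tilde h=w\circ S$, which is in $H^1$ because $S$ is bi-Lipschitz. The substitution $x=S(z)$ yields
\begin{equation}\label{e:weak}
\int\nabla\zeta^\top(I+\nabla^2u)^{-1}\nabla\tilde h\,f_*=0.
\end{equation}
By continuity, this holds for all $\zeta\in\Hs^0$.

\emph{The values outside $\Omega$.} Let $\chi_n$ be the indicator of the union of the Voronoi cells of the controls that are not full. Pass to a further subsequence with $\chi_n\to\chi$ weakly in $L^2$. The diameters of the Voronoi cells tend to zero uniformly, because $f_0$ has full support. Therefore $(w_n-\mu_0)\chi_n\to0$ uniformly, and $(w-\mu_0)\chi=0$ almost everywhere.

For continuous $g\ge0$, H\"older's inequality gives
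\[
\frac1n\sum_j(e_j-L_j)g(z_j)\le\frac1n\sum_{j\text{ not full}}e_jg(z_j)
\le B_n^{2/3}\Bigl\{\sum_{j\text{ not full}}\operatorname{vol}(\mathcal V_j)g(z_j)^3\Bigr\}^{1/3}.
\]
In the limit, $\int g(f_0-f_*)\le C(\int g^3\chi)^{1/3}$, and this extends to bounded measurable $g\ge0$. Taking $g=|w-\mu_0|$ shows that $w=\mu_0$ almost everywhere on $\{f_0>f_*\}$. Outside $\Omega$, we have $f_*=f_1<f_0$ almost everywhere by Condition~\ref{c:nd}, and $S$ is the identity. Hence $\tilde h\in\mu_0+\Hs$.

\emph{Conclusion.} Both $h$ and $\tilde h$ satisfy \eqref{e:weak}. Their difference is in $\Hs$, which equals $\Hs^0$ by Condition~\ref{c:nd}. Using it as the test function shows that it is constant. It vanishes outside $\Omega$, so $\tilde h=h$. Every subsequential limit of $w_n$ thus equals $h\circ T$.
\end{proof}

\begin{lemma}\label{l:mean}
For bounded measurable $g$, the following expectations tend to zero:
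\[
\E\int(g\circ T_n-g\circ T)^2f_1,\qquad
\frac1n\E\sum_jq(z_j)^2(1-M_j),\qquad
\frac1n\E\sum_j(1+\xi_j)\{h(z_j)-H_j\}^2.
\]
\end{lemma}

\begin{proof}
The measure $n^{-1}\sum_j\xi_j\delta_{z_j}$ converges weakly to $f_0$ in probability. If no other control is within distance $2r\le1$ of a given control, its Voronoi cell $\mathcal V$ has volume at least $r^d/C$. So a control inserted at any point has $\pr\{n\operatorname{vol}(\mathcal V)<t\}\le Ct$ for $t\le1$, and $\E(B_n)$ is bounded by the Mecke formula.

Lemma~\ref{l:hom} implies that, for any bound on $B_n$, its three errors are small once $n$ is large and the capacity measure is in a small enough weak neighborhood of $f_0$. Otherwise, one could select a sequence that contradicts the lemma. Its conclusions therefore hold in probability.

The first expectation now tends to zero for continuous $g$. The general case follows by approximation in $L^2$. Indeed, $L_j\le\xi_j$ and $f_*\le f_0$ give
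\[
\E\int(g\circ T_n)^2f_1\le\int g^2f_0+o(1),\qquad\int(g\circ T)^2f_1\le\int g^2f_0.
\]

For the second, recall that $q$ is bounded and vanishes outside $\Omega$. With probability tending to one, all controls in a given compact subset of $\Omega$ are full. The remainder of $\Omega$ can be made to have arbitrarily small measure.

For the third, fix $\delta\in(0,1)$. Controls with $\xi_j\notin[\delta,1/\delta]$ contribute an amount that tends to zero with $\delta$, uniformly in $n$. Among the others, a control that is not full has $h(z_j)-H_j=-q(z_j)$, and a full control has $L_j=\xi_j\ge\delta$. Their total contribution is thus at most
\[
(1+1/\delta)\Bigl\{\frac1n\E\sum_jq(z_j)^2(1-M_j)+\E\int(h\circ T_n-w_n)^2f_1\Bigr\}+o(1).
\]
This tends to zero by the first two claims, Lemma~\ref{l:hom} and bounded convergence.
\end{proof}

\section{Proof of Corollary~\ref{co:var}}

The measure $n^{-1}\sum_{i\in\Tr}\delta_{(X_i,X_{m^*(i)})}$ is an optimal coupling of its marginals. By \eqref{e:lln}, the marginals converge weakly in probability to $f_1$ and $f_*$. On a compact set, weak limits of optimal couplings for a continuous cost are optimal (Villani, 2009, Theorem~5.20). The measure therefore converges weakly in probability to $\gamma$. We claim that, in probability,
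\[
\frac1n\sum_{i\in\Tr}\bigl(Y_i-Y_{m^*(i)}\bigr)^2\to\int\bigl\{\sigma_1^2+\sigma_0^2\circ T+(\mu_1-\mu_0\circ T)^2\bigr\}f_1.
\]
Each unit is in at most one pair. A change in $Y$ that is small in mean square thus has a small effect on the square root of either side, and we may assume that $Y$ is bounded. The pairs are independent given the covariates and treatments, so the left side may be replaced by its conditional mean. That mean is a sum of three terms of the form $n^{-1}\sum_ig_1(X_i)g_0(X_{m^*(i)})$, with $g_0$ and $g_1$ bounded. The same approximation lets us take these functions to be continuous, and the claim follows from weak convergence.

Since $\est\to\tau_*$ and $N_1/n\to\bar\pi$ in probability, $\hat V_{\mathrm{pair}}$ converges to
\[
\Vp=\frac1{\bar\pi^2}\int\bigl\{\sigma_1^2+\sigma_0^2\circ T+(\mu_1-\mu_0\circ T-\tau_*)^2\bigr\}f_1.
\]
Write $\mu_1-\mu_0\circ T-\tau_*=(\mu_1-h\circ T-\tau_*)-q\circ T$, expand the square, and substitute $x=S(z)$. This gives the stated formula.

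Finally, the batch estimates are independent and identically distributed. Center them at their mean and multiply by the square root of the batch size. By Theorem~\ref{thm:clt}, their variance tends to $V$ and their squares are uniformly integrable. The weak law of large numbers for triangular arrays gives $\hat V_{\mathrm{batch}}\to V$. \qed

\end{document}
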